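# Multi-particle scattering on general graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The S-matrix of a finite graph with semi-infinite rails is known for one particle and for two interacting particles. We treat any number of particles, with an arbitrary interaction inside the graph. We prove asymptotic completeness, and we express the amplitudes exactly through a ratio of Fredholm determinants built from the solutions with fewer particles. As an application, we construct unweighted Bose-Hubbard graphs on which one traveling particle executes a whole quantum circuit on qubits stored in bound states. A circuit of size $g$ needs $O(g/\varepsilon^2)$ vertices and time for error $\varepsilon$. The same gadgets let a bound particle mediate a CNOT gate between two traveling particles.

## 1 Introduction

Scattering on graphs entered quantum computing with the decision-tree algorithm of Farhi and Gutmann [1], and Childs showed that it is universal [2]. Childs, Gosset and Webb [3] made the graph polynomially small by using many interacting particles, which meet in pairs on long lines. Collisions on lines were studied further in [4, 5]. The theory for an arbitrary finite graph was completed for one particle by Childs and Gosset [6], and extended to two particles by Keller and Brod [7]. For two particles, an interaction inside the graph has finite rank. Completeness then follows from the Kato-Rosenblum theorem, and the S-matrix from the inverse of one finite matrix.

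Both steps fail for three particles. A pair can interact while the third particle is arbitrarily far away, so the interaction is not even compact. In this work we remove the restriction on particle number. Theorem 3.1 proves that every state of $n$ particles is asymptotically a superposition of bound clusters accompanied by free particles. Theorem 3.2 gives the S-matrix between all these channels and reduces to the formula of [7] at $n=2$. Neither result requires weak coupling or any assumption on thresholds or embedded eigenvalues.

We then take up the question, left open in [7], of whether bound states can mediate an entangling gate. We show that they can, for every rational Hubbard coupling $U\neq0$ and for $U=\infty$. The construction also gives universal computation with linear overhead and a single traveling particle. For comparison, the bounds proved in [3] for $q$ qubits and $g$ gates are $O(q^{13}g^5)$ vertices and time $O(q^{12}g^5)$.

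Related problems arise in other fields. Many-particle S-matrices have been derived for a capacitive quantum dot with linearized dispersion [8], and by diagrammatic methods for emitters in waveguides [9, 10]. Asymptotic completeness is known for short-range forces in continuous space [11] and for a confined system coupled to a massive Bose field [12], which is the closest analogue of our setting. On lattices it is known for two magnons [13], while little is known beyond two bodies [14]. We are not aware of an earlier proof for $n\geq3$ particles on graphs.

Sec. 2 collects the single-particle facts we use. Sec. 3 states the two main theorems, and Sec. 4 builds the gadgets. Open problems are listed in Sec. 5, and the longer proofs are in the appendices.

## 2 Single-particle scattering

Let $G$ be a finite graph with $N$ rails attached at distinct vertices. These vertices form $\partial G$, and the others form $G^0$. The sites of rail $m$ are $|x;m\rangle$ with $x\geq1$, where $|1;m\rangle\in\partial G$. The Hamiltonian $h$ is the adjacency matrix of the infinite graph, acting on the space $\mathfrak h$ of square-summable amplitudes. We write $d$ for the distance to $G$, $\Pi$ for the projector onto $G$, and $\Theta_r$ for the projector onto $d>r$.

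We use the following results [3, 6]. The bound states of $h$ span a finite-dimensional space, whose orthogonal complement we call $\mathfrak h_{ac}$. For $p\in(-\pi,0)$ there are scattering states of energy $2\cos p$ with

$$\langle x;m|p^{l+}\rangle=\frac{1}{\sqrt{2\pi}}\left(\delta_{ml}e^{-ipx}+\mathbb S_{ml}(e^{ip})\,e^{ipx}\right).\tag{1}$$

The matrix $\mathbb S$ is unitary, and the amplitudes on $G$ are rational functions of $e^{ip}$. The map $(f_l)\mapsto\sum_l\int f_l(p)|p^{l+}\rangle\,dp$ is unitary from $L^2((-\pi,0);\mathbb C^N)$ onto $\mathfrak h_{ac}$. The state that leaves on rail $m$ only is $|p^{m-}\rangle:=\sum_l\overline{\mathbb S_{ml}}\,|p^{l+}\rangle$.

Let $\mathcal E$ be the finite set containing $\pm2$, the eigenvalues of $h$, and the energies of any poles of these rational functions on the unit circle. A wavepacket $f\in\mathfrak h_{ac}$ is *regular* if its components $f_l$ are smooth and compactly supported in $\{p:2\cos p\notin\mathcal E\}$. Regular wavepackets are dense in $\mathfrak h_{ac}$. Integration by parts shows that they satisfy

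$$\|(1-\Theta_r)e^{-iht}f\|=O(|t|^{-k})\quad\text{for all fixed } r,k\geq0.\tag{2}$$

## 3 Main result

### 3.1 Channels and asymptotic completeness

Label the particles by $[n]=\{1,\dots,n\}$. A subscript $j$ means that an operator acts on particle $j$. Each subset $C\subseteq[n]$ has a bounded self-adjoint Hamiltonian $H_C$ on $\mathcal H_C=\bigotimes_{j\in C}\mathfrak h$, with $H_\emptyset=0$ and $H_{\{j\}}=h_j$. We write $H$ and $\mathcal H$ when $C=[n]$. Our only assumption is that a particle interacts only while it is in $G$:

$$V_{C,j}:=H_C-H_{C\setminus j}-h_j\quad\text{satisfies}\quad V_{C,j}=\Pi_jV_{C,j}\Pi_j\qquad(j\in C).\tag{3}$$

This covers the Hubbard interaction of [7], in which each pair interacts through $U\sum_{w\in G^0}|ww\rangle\langle ww|$. It also covers arbitrary few-body terms supported in $G$.

Hard-core particles ($U=\infty$) are included as follows. Let $P_C$ project onto the configurations in which no two particles of $C$ share a vertex of $G^0$. Define $H_C$ by deleting from $\sum_{j\in C}h_j$ the matrix elements between the ranges of $P_C$ and $1-P_C$. A particle outside $G$ does not affect $P_C$ and cannot reach $G^0$ in one hop, so (3) holds. The hard-core model is the invariant sector $P_{[n]}=1$.

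In a *channel*, the particles of $C$ stay bound and those of $D=[n]\setminus C$ travel. Let $\mathcal B_C$ be the closed span of the eigenvectors of $H_C$, with $\mathcal B_\emptyset=\mathbb C$, and set

$$\mathcal K_C=\mathcal B_C\otimes\mathfrak h_{ac}^{\otimes D},\qquad H^C=H_C+\sum_{j\in D}h_j,\qquad V^C=H-H^C.$$

The bound states here are those of the *interacting* subsystem. For $n\geq3$, the domain of the S-matrix therefore cannot be read off from the non-interacting Hamiltonian.

**Theorem 3.1 (Asymptotic completeness).** *For every $G$, every $n$ and every interaction satisfying (3), the strong limits*

$$\Omega_C^\pm=\lim_{t\to\mp\infty}e^{iHt}e^{-iH^Ct}$$

*exist on $\mathcal K_C$. The operators $\Omega^\pm=\bigoplus_{C\subseteq[n]}\Omega^\pm_C$ are unitary from $\bigoplus_C\mathcal K_C$ onto $\mathcal H$. Hence $S=(\Omega^-)^\dagger\Omega^+$ is unitary, and $H$ has no singular continuous spectrum.*

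If the Hamiltonians are invariant under relabeling, $\Omega^\pm$ commute with permutations. The theorem then restricts to bosons and to fermions.

The proof is in Appendix A. Suppose that a state is orthogonal to all channels. An argument in the style of Enss [15] shows that its distant particles can only have energies in the finite set $\mathcal E$. The total energy then fixes the energy of the remaining cluster up to finitely many values. We show that this is incompatible with a continuous energy distribution.

### 3.2 The $n$-particle S-matrix

For non-real $z$, let $R^C(z)=(z-H^C)^{-1}$. If $C\neq[n]$, this operator is determined by a problem with fewer particles:

$$R^C(z)=\int\Big(z-\sum_{j\in D}e_j-H_C\Big)^{-1}\prod_{j\in D}dP_j(e_j).\tag{4}$$

Here $dP$ is the spectral measure of $h$, which is explicit by Sec. 2. We combine these operators by the recursion

$$X_0^C=z-H^C,\qquad X_k^C=X_{k-1}^C\big(X_{k-1}^{C\setminus k}\big)^{-1}\qquad(k=1,\dots,n),\tag{5}$$

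and define

$$Y(z)=\big(X_0^{[n]\setminus1}\big)^{-1}\big(X_1^{[n]\setminus2}\big)^{-1}\cdots\big(X_{n-1}^{[n]\setminus n}\big)^{-1},\qquad K(z)=1-(z-H)Y(z).\tag{6}$$

Thus $1-K=X_n^{[n]}$. The operator $Y$ is a finite product of factors $R^C$ and $z-H^C$ with $C\neq[n]$. Step $k$ of the recursion cancels the processes in which particle $k$ is a spectator. Such products of subsystem resolvents go back to Berezin and Sigal [16] in the continuum $N$-body problem.

Take an initial state $\psi=b\otimes\bigotimes_{j\in D}f_j\in\mathcal K_C$, where $b$ is an eigenvector of $H_C$ and the $f_j$ are regular. Take a final state $\phi\in\mathcal K_{C'}$ of the same form. Such states span a dense subspace. Put $\psi_t=e^{-iH^Ct}\psi$ and

$$\hat\psi(E)=\frac1{2\pi}\int e^{iEt}\,V^C\psi_t\,dt=V^C\delta(E-H^C)\psi,$$

and define $\phi_t$ and $\hat\phi(E)$ in the same way with $C'$. The vectors $\hat\psi(E)$ and $\hat\phi(E)$ are normalizable, and they involve only bound clusters and single-particle amplitudes.

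**Theorem 3.2 (S-matrix).**

*(i) For every non-real $z$, $K(z)$ is trace class, $\det(1-K(z))\neq0$, and $(z-H)^{-1}=Y(1-K)^{-1}$.*

*(ii) Let $\Pi^{(L)}$ project onto the configurations with all $d_j\leq L$. Then $\|K(1-\Pi^{(L)})\|\leq c(z)e^{-aL}$, where $a=\ln(1+|\mathrm{Im}\,z|/4)$.*

*(iii) The scattering amplitude is*

$$\begin{aligned}\langle\phi|S|\psi\rangle={}&\delta_{CC'}\langle\phi|\psi\rangle-i\int\langle\phi_t|V^C|\psi_t\rangle\,dt\\&-2\pi i\lim_{\epsilon\searrow0}\int\left[\frac{\det\big(1-K+|\hat\psi(E)\rangle\langle\hat\phi(E)|\,Y\big)}{\det(1-K)}-1\right]_{z=E+i\epsilon}dE.\end{aligned}\tag{7}$$

*Evaluating (7) at fixed $\epsilon$ gives an error $O(\epsilon)$.*

The proof is in Appendix B. The second term of (7) is the Born term, and the third contains all higher orders. Each determinant is the sum of its Fredholm series, which converges at any interaction strength [17]. By (ii), replacing $K$ with $K\Pi^{(L)}$ leaves a finite matrix to invert, with an error exponentially small in $L$ at fixed $z$. Equations (4)–(7) thus determine the S-matrix recursively in the particle number.

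Consider the Hubbard interaction, with $V=V^\emptyset$ and $R_0=R^\emptyset$. For $n=2$ we find $Y=R_0$ and $K=VR_0$, which has finite rank. Write $J_{uv}(z)=\langle uu|R_0(z)|vv\rangle$. Then

$$V+V(z-H)^{-1}V=\sum_{u,v\in G^0}|uu\rangle\big(U^{-1}-J(z)\big)^{-1}_{uv}\langle vv|=:t(z),$$

and (7) is the formula of [7]. For $n=3$, let $t_{ij}=\int t(z-e)\,dP_k(e)$ act on the pair $ij$, with $k$ the third particle. The recursion gives

$$Y=R_0(1+t_{23}R_0)(1+t_{13}R_0)(1+t_{12}R_0).$$

The two-particle solution is therefore all the input needed for the three-particle kernel.

## 4 Applications

We now study channels with one traveling boson and many bound ones. We design graphs for which the scattering state at momentum $-\pi/2$, that is, at energy zero, can be written down directly. Throughout, the interaction is of Hubbard type and $1/U$ is rational, with $1/U=0$ for hard-core bosons. The graphs and the constants may depend on $U$.

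Several ingredients have precedents. A moving particle that drives a circuit is Feynman's idea [18], and a stationary qubit that mediates between flying ones appears in [19]. Doubled vertices are used in [20], and [7] observed that a confined particle can switch a transmission. The composition rules below are those of electrical transformers; see [21] for the circuit analogy in graph scattering.

### 4.1 A qubit stored in a confined bound state

Let $H_4$ be a $4\times4$ Hadamard matrix with entries $\pm1$ and first row $(1,1,1,1)$, and let

$$O=\begin{pmatrix}1&0&1&1\\0&1&1&-1\\-1&-1&1&0\\-1&1&0&1\end{pmatrix}\otimes H_4,\qquad OO^T=12\cdot1.$$

Define $|0\rangle$ and $|1\rangle$ by normalizing the rows $(1,0,1,1)\otimes(1,1,1,1)$ and $(0,1,1,-1)\otimes(1,1,1,1)$. The other rows form a $14\times16$ matrix $M$.

A *cell* is the following unweighted graph.

- Each column $u$ of $M$ gives twin vertices $u',u''$, called a *contact*. Each row $c$ gives twin vertices $c',c''$, called a *link*.
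- If $M_{cu}=1$, we add the edges $c'u'$ and $c''u''$. If $M_{cu}=-1$, we add $c'u''$ and $c''u'$.
- Each link has a *pendant* vertex $p_c$, adjacent to $c'$ and $c''$.
- Each contact has a *star*: a center $s_u$ adjacent to $u'$, $u''$ and 12 leaves.

Vertices outside the cells are called *ordinary*. An ordinary vertex can be attached to a cell only at a contact, and then to both twins.

Swapping all twins of one cell is a symmetry of the graph. The odd modes $(|y'\rangle-|y''\rangle)/\sqrt2$ are therefore confined to the cell, where they hop with

$$\mu=\begin{pmatrix}0&M^T\\M&0\end{pmatrix}.$$

The kernel of $\mu$ is spanned by $|0\rangle$ and $|1\rangle$. This is our qubit. On the orthogonal complement of the kernel, $\mu^2=12$.

Let $\chi_u$ be the projection of the odd mode $|u\rangle$ onto the qubit space, and let $P_u$ be the projector onto the line of $\chi_u$. The vectors $\sqrt{12}\,\chi_u$ are $|0\rangle$, $|1\rangle$, $|0\rangle+|1\rangle$ and $|0\rangle-|1\rangle$. Each occurs at four contacts.

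The even modes and all untwinned vertices form a weighted graph with adjacency matrix $A$. The weight between a link and a contact is $|M_{cu}|$. The weight between an even mode and an untwinned neighbor is $\sqrt2$.

Place one boson in the odd modes of each cell $\kappa$, and one boson, the *carrier*, on the graph of $A$. If the carrier and a cell's boson occupy the same twin pair $y$, their state is

$$a^\dagger_{y,\mathrm{even}}a^\dagger_{y,\mathrm{odd}}=\tfrac12\big(a_{y'}^{\dagger2}-a_{y''}^{\dagger2}\big).$$

We call this a *coincidence*. It consists entirely of doubly occupied configurations, and the other basis states contain none. Our sector is therefore invariant, and on it

$$H=A+\sum_\kappa\mu_\kappa+U\cdot(\text{projector onto coincidences}).\tag{8}$$

For $U=\infty$ the coincidences are deleted.

Let $\mathcal M$ be the tensor product of the qubit spaces. Its elements are many-particle bound states of energy zero. A collision can excite a cell out of its qubit space. The stars absorb these excitations exactly, as the next lemma shows.

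**Lemma 1.** *Assign a vector $\psi(v)\in\mathcal M$ to each ordinary vertex and each contact, and set $\psi=0$ on links and star centers. Suppose that*

$$(A\psi)(v)=0\quad\text{at each ordinary vertex } v,\tag{9}$$

$$(A\psi)(u)=\chi_u\otimes\eta_u,\qquad\langle\chi_u|\psi(u)=-\eta_u/U\quad\text{at each contact } u,\tag{10}$$

*where $\eta_u$ is some vector in the qubit spaces of the other cells. Then $\psi$ extends to a solution of $H\Psi=0$ that differs from it only on pendants and stars. The added part has squared norm $O\big(\sum_u\|\psi(u)\|^2+\|\eta_u\|^2\big)$.*

*Proof.* Set $\psi(p_c)=-\sum_u|M_{cu}|\psi(u)/\sqrt2$, and put $-\sqrt2\,\psi(u)/12$ on each leaf of $s_u$. Then $A\psi$ vanishes on links, pendants and stars. Also $\mu_\kappa\psi=0$ for every $\kappa$.

Let $|\sigma_u\rangle$ be the sum of the leaves of $s_u$. Then $A|s_u\rangle=\sqrt2|u\rangle+|\sigma_u\rangle$ and $A|\sigma_u\rangle=12|s_u\rangle$. The odd vector $y_u=|u\rangle-\chi_u$ satisfies $\mu^2y_u=12y_u$. Consequently

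$$\Xi_u=\frac1{\sqrt2}\Big(|s_u\rangle\otimes y_u-\frac1{12}|\sigma_u\rangle\otimes\mu y_u\Big)\quad\text{satisfies}\quad(A+\mu)\Xi_u=|u\rangle\otimes y_u.$$

For $\Psi=\psi+\sum_u\Xi_u\otimes\eta_u$ we obtain

$$\Big(A+\sum_\kappa\mu_\kappa\Big)\Psi=\sum_u|u\rangle\otimes|u\rangle\otimes\eta_u.$$

The only coincidences in $\Psi$ are at the contacts, with amplitudes $\langle\chi_u|\psi(u)=-\eta_u/U$. For finite $U$, the interaction in (8) thus cancels the right-hand side. For $U=\infty$, $\Psi$ has no coincidences, and the right-hand side is deleted. The norm bound follows from the formulas. ∎

### 4.2 Gadgets with perfect transmission

A *network* is a subgraph with designated ordinary vertices as inputs and outputs. We say that it *realizes* a real linear map $W:\mathbb C^k\otimes\mathcal M\to\mathbb C^{k'}\otimes\mathcal M$ if, for all $\alpha$ and $\beta$, there is an assignment $\psi$, linear in $(\alpha,\beta)$, with these properties:

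- it equals $\alpha$ on the inputs and $W\alpha$ on the outputs;
- it satisfies (9) and (10) at the other vertices of the network;
- the network contributes $\beta$ to $A\psi$ at the outputs, and $-W^T\beta$ at the inputs.

Different networks may use different contacts of one cell, because (9) and (10) do not couple these contacts. We set $\psi=0$ on unused contacts.

**Composition.** Networks placed side by side realize the direct sum. Identifying the outputs of $W_1$ with the inputs of $W_2$ realizes $W_2W_1$: choosing $\beta_1=W_2^T\beta_2$ solves (9) at the junction. If $W$ is invertible, exchanging inputs and outputs realizes $W^{-1}$.

**Rational matrices.** Let $B$ be a matrix of zeros and ones. For each output $b_i$, add a vertex $v_i$ adjacent to $b_i$ and to the inputs $j$ with $B_{ij}=1$. With $\psi(v_i)=\beta_i$, this realizes $-B$. Composing such layers lets us copy, negate and add, which gives all integer matrices. Inversion then gives all rational ones.

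**Potentials.** For rational $w$, realize the column $(1,w/2)^T$ with input $v$, and join the two outputs by an edge. Equation (9) holds at the outputs if $\beta=-(w\psi(v)/2,\ \psi(v))$. The contribution to $(A\psi)(v)$ is then $w\psi(v)$.

**Valves.** Join an ordinary vertex $a$ to a contact $u$ through a new vertex $v$. Give $v$ the potential $w=2/(U\|\chi_u\|^2)$, which is $24/U$ or $12/U$. Suppose that $P_u\psi(a)=0$. For any $\eta_u$, set

$$\psi(v)=\chi_u\otimes\eta_u/\sqrt2,\qquad\psi(u)=-\big(\psi(a)+w\psi(v)\big)/\sqrt2.$$

Equation (9) holds at $v$. Equation (10) holds at $u$, since $\langle\chi_u|\psi(u)=-w\|\chi_u\|^2\eta_u/2=-\eta_u/U$. So whenever $P_u\psi(a)=0$, the valve can supply any vector in the range of $P_u$ to $(A\psi)(a)$.

**Pauli operators on a cell.** Choose two contacts $u_0,u_1$ of one cell with orthogonal $\chi$'s. Let $Q_s=1-P_{u_s}$, so that $Q_0+Q_1=1$. Join an input $a$ to a vertex $v$, and join $v$ to two vertices $a_0,a_1$. Attach to $a_s$ a valve leading to $u_s$, and join $a_s$ to an output $b_s$ through a vertex $v_s$. Set

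$$\psi(a_s)=-Q_s\alpha,\qquad\psi(b_s)=Q_s\alpha,\qquad\psi(v_s)=\beta_s,\qquad\psi(v)=-Q_0\beta_0-Q_1\beta_1.$$

Equation (9) holds at $v$ and at $v_s$. At $a_s$, the vector $\psi(v)+\beta_s$ is annihilated by $Q_s$, so the valve cancels it. The network thus realizes $\alpha\mapsto(Q_0\alpha,Q_1\alpha)$. Following it with the row $(1,-1)$ gives $Q_0-Q_1$. Depending on the contacts chosen, this is the Pauli operator $\mathsf Z$ or $\mathsf X$. Each cell has enough contacts for four uses of each.

Now let the carrier encode a qubit in two parallel rails. The map $1\oplus\mathsf X$ is a CNOT from the carrier to the cell. Conjugating $1\oplus\mathsf Z$ by the integer matrix $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ gives a CNOT from the cell to the carrier. We can also apply the rational rotation $\mathsf R=\frac15\left(\begin{smallmatrix}3&-4\\4&3\end{smallmatrix}\right)$ to the carrier.

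**Theorem 4.1 (Exact gates).** *Let $W$ be a product of $g$ gates, each of which is $\mathsf R$ on the carrier or a CNOT between the carrier and a cell. Suppose that each cell is a control at most four times and a target at most four times. Then there is an unweighted graph of bounded degree, with $O(g)$ vertices, two input rails and two output rails, with the following property. For every unit vector $\alpha\in\mathbb C^2\otimes\mathcal M$, there is a solution of $H\Psi=0$ with*

$$\Psi(x;\mathrm{in})=i^{\,x-1}\alpha,\qquad\Psi(x;\mathrm{out})=(-i)^{x-1}W\alpha,\tag{11}$$

*whose part on $G$ has squared norm $O(g)$.*

Comparing with (1), there is no reflection, inelastic scattering or ejection at this momentum. The transmission amplitude is exactly $W$, up to an overall sign.

*Proof.* Compose the networks of the gates, attach the rails, and take $\beta=iW\alpha$. At the outputs, the rails contribute $-iW\alpha$, which cancels $\beta$. At the inputs, they contribute $i\alpha$, which cancels $-W^T\beta=-i\alpha$ because $W$ is orthogonal. Equation (9) also holds along the rails, so Lemma 1 applies.

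At each junction between gates, the local $\alpha$ and $\beta$ are unit vectors. Each gate is one of finitely many fixed networks, so it contributes $O(1)$ to the squared norm. ∎

### 4.3 Universal computation with one traveling particle

CNOT together with any real single-qubit gate whose square does not preserve the computational basis is universal for quantum computation [22]. This applies to $\mathsf R$.

**Theorem 4.2.** *Consider a circuit over $\{\mathrm{CNOT},\mathsf R\}$ with at most $g$ qubits and $g$ gates, and let $0<\varepsilon<1$. It can be simulated to norm error $\varepsilon$ by the Bose-Hubbard evolution, for time $O(g/\varepsilon^2)$, on an unweighted graph of bounded degree with $O(g/\varepsilon^2)$ vertices. The initial state consists of $O(g)$ bosons confined in separate cells and one wavepacket of momentum $-\pi/2$.*

*Proof.* Store each qubit in a cell, and start the carrier and all spare cells in $|0\rangle$. A SWAP between the carrier and a cell consists of three CNOTs, with the cell twice the control and once the target.

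To apply $\mathsf R$, swap the qubit into the carrier, rotate it, and swap it into a spare cell. To apply a CNOT, swap the control into the carrier, act on the target's cell, and swap the control into a spare cell. Then move the target to another spare cell with two more SWAPs.

Every cell takes part in at most two SWAPs and is the target of at most one further CNOT. Theorem 4.1 therefore applies, with $O(g)$ gates. Appendix C shows that a packet of length $L$ undergoes $W$ in time $L/2$, with error $O(\sqrt{g/L})$, on rails cut to length $L+2$. Take $L=O(g/\varepsilon^2)$. ∎

One more SWAP moves the answer qubit to the carrier, so that it is read from the exit rail. With empty cells, the same graph supports only a single-particle walk on polynomially many vertices, which is classically simulable. The bound particles are thus a computational resource in the sense suggested in [7]. Compared with [3], we use more particles and a larger degree, and we do not obtain planarity.

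### 4.4 An entangling gate between two traveling particles

**Corollary 4.3.** *One bound boson can mediate a CNOT between two dual-rail bosons of equal momentum. For packets of length $L$ the error is $O(L^{-1/2})$, and the bound boson returns to its initial state. The graph consists of a part of fixed size and two delay paths of length $4L$.*

*Proof.* Attach three networks to a single cell $\kappa$: a SWAP, a CNOT with the cell as target, and a second SWAP. Particle 1 crosses the first network, then the delay paths, then the third network. Particle 2 crosses the second network while particle 1 is on the delay paths. The net operation is

$$\mathrm{SWAP}_{1\kappa}\,\mathrm{CNOT}_{2\to\kappa}\,\mathrm{SWAP}_{1\kappa}=\mathrm{CNOT}_{2\to1}\otimes1_\kappa.$$

The timing and the error are given in Appendix C. ∎

The delay paths grow with $L$, although no collision occurs on them. The corollary is therefore consistent with the expectation in [7] that a fixed finite graph cannot implement a perfect controlled phase between two traveling particles.

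## 5 Conclusion

We have extended scattering theory on general graphs from two particles to any number, with a complete set of channels and an exact formula for the amplitudes. We have also shown that the channels with a single traveling particle already suffice for quantum computation with linear overhead. Several questions remain.

1. **Interactions on the rails.** Our proof uses (3) throughout. It does not cover translation-invariant interactions, for which bound clusters can travel.
2. **Pointwise amplitudes.** The limit in (7) is taken after integrating against wavepackets. We have not determined the behavior of the determinants at thresholds. Controlling it could lead to an $n$-particle Levinson theorem.
3. **Smaller gadgets.** We made no attempt to minimize the cell, and exactness requires rational $1/U$. We do not know whether maximum degree three suffices.

## Appendix A: Proof of asymptotic completeness

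### A.1 Existence and orthogonality

Adding the particles of $D$ one at a time and using (3), we find

$$V^C=\sum_{j\in D}\Pi_jV^{(j)}\Pi_j\tag{A1}$$

with bounded operators $V^{(j)}$. Let $\psi=b\otimes\bigotimes_jf_j$, with any $b\in\mathcal H_C$ and regular $f_j$. By (2),

$$\|V^Ce^{-iH^Ct}\psi\|=O(|t|^{-k})\quad\text{for all } k.\tag{A2}$$

So $e^{iHt}e^{-iH^Ct}\psi$ has an integrable derivative. By density, its limits exist on all of $\mathcal H_C\otimes\mathfrak h_{ac}^{\otimes D}$. They are isometries that intertwine $H^C$ with $H$.

Their restrictions to $\mathcal K_C$ are the $\Omega_C^\pm$. For $C=[n]\setminus j$, we denote the unrestricted limits by $\Gamma_j^\pm$ and extend them by zero to $\mathcal H$.

Now let $j\in C\setminus C'$, and take $\psi\in\mathcal K_C$ and $\phi\in\mathcal K_{C'}$ as in Sec. 3.2. The norm $\|\Theta_{r,j}\psi_t\|$ is independent of $t$ and tends to zero as $r\to\infty$. On the other hand, $\|(1-\Theta_{r,j})\phi_t\|\to0$ as $|t|\to\infty$. Hence $\langle\phi_t|\psi_t\rangle\to0$, and different channels have orthogonal ranges.

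It remains to prove that $\Omega^-$ is onto. The proof for $\Omega^+$ is the same with time reversed. Let

$$\mathcal N=\{\psi\in\mathcal H:(\Gamma_j^-)^\dagger\psi=0\text{ for all }j\}.$$

This space is invariant under bounded functions of $H$. We write $\psi(t)=e^{-iHt}\psi$.

### A.2 The energies of distant particles

**Lemma 2.** *Let $\psi\in\mathcal N$, and let $\gamma$ be a real continuous function on the spectrum $\sigma(h)$ that vanishes on $\mathcal E$. Then, for every $j$,*

$$\lim_{r\to\infty}\limsup_{t\to\infty}\|\Theta_{r,j}\,\gamma(h_j)\psi(t)\|=0.$$

*Proof.* By uniform approximation, we may take $\gamma$ smooth and compactly supported in $(-2,2)\setminus\mathcal E$. Define bounded operators $\Lambda^\pm:\mathfrak h\to\mathfrak h_{ac}$ by $\Lambda^\pm\Pi=0$ and

$$\Lambda^\pm|x;m\rangle=\frac1{\sqrt{2\pi}}\int_{-\pi}^0\gamma(2\cos p)\,e^{\pm ipx}\,|p^{m\pm}\rangle\,dp\qquad(x\geq2).$$

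Equation (1) gives $\gamma(h)\Theta_r=(\Lambda^++\Lambda^-)\Theta_r$.

For $\mp t\geq0$, the phase $\pm px-2t\cos p$ has derivative of modulus $x+2|t||\sin p|$. On the support of the integrand, this is at least a constant times $x+|t|$. Three integrations by parts give $\|\Pi e^{-iht}\Lambda^\pm|x;m\rangle\|=O((x+|t|)^{-3})$. Summing the squares over $x>r$, we get

$$\|\Pi e^{-iht}\Lambda^\pm\Theta_r\|=O\big((r+|t|)^{-2}\big)\qquad(\mp t\geq0).$$

The interaction $V_{[n],j}$ ends in $\Pi_j$, which commutes with $H_{[n]\setminus j}$. Integrating the derivative that defines $\Gamma_j^\pm$ therefore yields the operator-norm bound

$$\|(\Gamma_j^\pm-1)\Lambda_j^\pm\Theta_{r,j}\|=O(1/r).$$

Taking adjoints, we have, uniformly in $t$,

$$\Theta_{r,j}\gamma(h_j)\psi(t)=\sum_\pm\Theta_{r,j}(\Lambda_j^\pm)^\dagger\,e^{-iH^{[n]\setminus j}t}\,(\Gamma_j^\pm)^\dagger\psi+O(1/r).$$

The term with the minus sign vanishes because $\psi\in\mathcal N$.

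For the other term, it suffices to show that $(\Lambda^+)^\dagger e^{-iht}\to0$ strongly as $t\to+\infty$, since the evolution of the other particles is a unitary that commutes with it. This operator annihilates bound states. For regular $f$,

$$\langle x;m|(\Lambda^+)^\dagger e^{-iht}|f\rangle=\frac1{\sqrt{2\pi}}\int\gamma(2\cos p)f_m(p)\,e^{-ipx-2it\cos p}\,dp=O\big((x+t)^{-3}\big)$$

by the same integration by parts. The claim follows by density. ∎

### A.3 Excluding other states

**Lemma 3.** *If $\psi\in\mathcal N$ is orthogonal to all eigenvectors of $H$, then $\psi=0$.*

*Proof.* Fix $C$ and a vector $v\in\mathcal H_C$. Let $\theta(s)=\min\{1,\max\{0,s-1\}\}$ and $F_r=\prod_{j\in D}\theta(d_j/r)$. Empty products equal 1.

The operator $F_r$ commutes with $H_C$, and $\|[F_r,h_j]\|=O(1/r)$. By (A1), $F_rV^C=0$. Polynomial approximation then gives, for continuous $f$ and $\rho$,

$$\|F_rf(H)-f(H^C)F_r\|\to0,\qquad\|[F_r,\rho(h_j)]\|\to0\qquad(r\to\infty).\tag{A3}$$

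*Step 1: a narrow energy window.* Let $I$ be an interval of length $\delta$, and let $\varphi=1_I(H)\psi\in\mathcal N$. Let $\mathcal T$ be the finite set of sums $\sum_{j\in D}e_j$ with all $e_j\in\mathcal E$. Choose continuous functions $f,u_I:\mathbb R\to[0,1]$ as follows:

- $f=1$ on $I$, and $f=0$ at distance at least $\delta$ from $I$;
- $u_I=1$ within distance $\delta$ of the set $I-\mathcal T$, and $u_I=0$ at distance at least $2\delta$ from it.

The function

$$\Phi(y,e)=(1-u_I(y))\,f\Big(y+\sum_{j\in D}e_j\Big)$$

is continuous on the compact set $\sigma(H_C)\times\sigma(h)^D$. It vanishes when all $e_j\in\mathcal E$. Let $\rho$ be the distance to $\mathcal E$. By compactness, for each $\eta>0$ there is a constant $c$ such that $\Phi^2\leq\eta+c\sum_j\rho(e_j)^2$.

We apply this inequality to the commuting operators $H_C$ and $h_j$, $j\in D$. Using $\varphi=f(H)\varphi$, (A3) and $F_r=F_r\Theta_{r,j}$, we get

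$$\|(1-u_I(H_C))F_r\varphi(t)\|^2\leq\eta\|\varphi\|^2+c\sum_{j\in D}\|\Theta_{r,j}\rho(h_j)\varphi(t)\|^2+o(1).$$

Here $o(1)\to0$ as $r\to\infty$, uniformly in $t$. Since $\eta$ is arbitrary, Lemma 2 shows that the left side vanishes when first $t\to\infty$ and then $r\to\infty$. Writing $\langle v|$ for the partial inner product over $\mathcal H_C$, we conclude that

$$\limsup_{r\to\infty}\limsup_{t\to\infty}\|\langle v|F_r\varphi(t)\|\leq\|u_I(H_C)v\|\,\|\varphi\|.\tag{A4}$$

*Step 2: summing the windows.* Write $\mathrm{Av}[\,\cdot\,]=\limsup_{T\to\infty}T^{-1}\int_0^T(\cdot)\,dt$. Cover $\sigma(H)$ by finitely many consecutive half-open intervals $I_k$ of length $\delta$, and put $\psi_k=1_{I_k}(H)\psi$.

For $k\neq l$ and bounded $Q$, the time average of $\langle\psi_k(t)|Q|\psi_l(t)\rangle$ is zero. To see this, suppose first that the two vectors have disjoint compact spectral supports, with spectral projectors $P$ and $P'$. Then the Sylvester equation $HZ-ZH=PQP'$ has a bounded solution [23]. The integrand is the derivative of the bounded function $-i\langle\psi_k(t)|Z|\psi_l(t)\rangle$, so its average vanishes. The general case follows by exhausting the intervals with compact ones.

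Hence (A4) gives

$$\limsup_{r\to\infty}\mathrm{Av}\big[\|\langle v|F_r\psi(t)\|^2\big]\leq\sum_k\|u_{I_k}(H_C)v\|^2\|\psi_k\|^2\leq6|\mathcal T|\,\|v\|^2\max_k\|\psi_k\|^2.$$

The last inequality holds because each real number lies in the support of at most $6|\mathcal T|$ of the functions $u_{I_k}$. The spectral measure of $\psi$ has no atoms, so the maximum tends to zero with $\delta$. Therefore

$$\lim_{r\to\infty}\mathrm{Av}\big[\|\langle v|F_r\psi(t)\|^2\big]=0\quad\text{for all } C \text{ and } v.\tag{A5}$$

*Step 3: covering all configurations.* Fix $\eta>0$. We choose radii $0=r_0<r_1<\dots<r_{n+1}$ inductively. Let $E_{k,C}$ be the event that $d_i\leq r_k$ for all $i\in C$ and $d_j>r_{k+1}$ for all $j\notin C$.

Given $r_k$, the particles of $C$ have finitely many configurations $v$ in this event. Apply (A5) to each of them with $r=r_{k+1}/2$. For $r_{k+1}$ large enough, the averaged probability of $E_{k,C}$ in the state $\psi(t)$ is below $\eta$ for every $C$.

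In any configuration, one of the $n+1$ intervals $(r_k,r_{k+1}]$ contains none of the $n$ distances. So the events $E_{k,C}$ cover all configurations, and $\|\psi\|^2\leq(n+1)2^n\eta$. Since $\eta$ is arbitrary, $\psi=0$. ∎

### A.4 Induction on the number of particles

For $n=1$, the theorem is the completeness statement of Sec. 2. Assume that it holds for $n-1$ particles, and let $\tilde\Omega_C^-$ be the wave operators of the subsystem $[n]\setminus j$. Their ranges span $\mathcal H_{[n]\setminus j}$. Multiplying the strong limits gives

$$\Gamma_j^-(\tilde\Omega_C^-\otimes1)=\Omega_C^-\quad\text{on }\mathcal K_C,\qquad j\notin C.$$

Thus the range of every $\Gamma_j^-$ lies in the range of $\Omega^-$.

A vector orthogonal to the range of $\Omega^-$ therefore belongs to $\mathcal N$. It is also orthogonal to $\mathcal B_{[n]}$, so it vanishes by Lemma 3. Finally, $H^C$ is absolutely continuous on $\mathcal K_C$ for $C\neq[n]$, which excludes singular continuous spectrum. This proves Theorem 3.1. ∎

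## Appendix B: Computation of the $n$-particle S-matrix

**Parts (i) and (ii).** We use exponential weights, following Combes and Thomas [24]. Fix a particle $k$, and let $w=\exp(a\min\{d_k,\ell\})$. All bounds below are uniform in the cutoff $\ell$.

By (3), conjugating $H^C$ with $w$ changes only the hopping of particle $k$ along the rails. Hence

$$\|w^{-1}H^Cw-H^C\|\leq2(e^a-1)=|\mathrm{Im}\,z|/2,\qquad\|w^{-1}R^Cw\|\leq2/|\mathrm{Im}\,z|.$$

It follows that $w^{-1}Xw$ is uniformly bounded whenever $X$ is a finite product of the operators $R^C$ and $z-H^C$.

For two such products, write $X\equiv X'$ if $(X-X')w$ is uniformly bounded. This relation is preserved by multiplication and inversion, because

$$(XZ-X'Z')w=(X-X')w\,(w^{-1}Zw)+X'(Z-Z')w,$$

$$(X^{-1}-X'^{-1})w=X^{-1}(X'-X)w\,(w^{-1}X'^{-1}w).$$

Since $\Pi_kw=\Pi_k$, condition (3) gives $X_0^C\equiv X_0^{C\setminus k}$ for every $C$. By (5) and induction, $X_l^C\equiv X_l^{C\setminus k}$ for all $l<k$. Step $k$ of the recursion then gives $X_k^C\equiv1$ for every $C$, and the later steps preserve this. So $Kw$ is uniformly bounded, which implies $\|K\Theta_{L,k}\|=O(e^{-aL})$. Now

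$$1-\Pi^{(L)}=\sum_k\Theta_{L,k}\prod_{i<k}(1-\Theta_{L,i}),$$

and (ii) follows.

The projector $\Pi^{(L)}$ has rank $(|V(G)|+NL)^n$. By (ii), all singular values of $K$ beyond this index are $O(e^{-aL})$. They are therefore summable, and $K$ is trace class. The operator $1-K=X_n^{[n]}$ is a product of invertible operators, so its determinant is nonzero [17]. The resolvent identity in (i) is a rearrangement of (6).

**Part (iii).** By (A2), the following integrals converge absolutely:

$$\Omega^+\psi-\Omega^-\psi=-i\int e^{iHt}V^C\psi_t\,dt,\qquad e^{-iHt}\Omega^-\phi=\phi_t+i\int_0^\infty e^{iHs}V^{C'}\phi_{t+s}\,ds.$$

Substituting them into $\langle\phi|S|\psi\rangle=\langle\Omega^-\phi|\Omega^+\psi\rangle$ gives the first two terms of (7), plus

$$-\int_0^\infty ds\int dt\,\langle V^{C'}\phi_{t+s}|e^{-iHs}|V^C\psi_t\rangle.$$

Insert a factor $e^{-\epsilon s}$. Since $|1-e^{-\epsilon s}|\leq\epsilon s$, (A2) shows that this changes the integral by $O(\epsilon)$. Plancherel's theorem in $t$, followed by integration over $s$, turns it into

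$$-2\pi i\int\langle\hat\phi(E)|(E+i\epsilon-H)^{-1}|\hat\psi(E)\rangle\,dE.$$

Finally, by (i) and the formula for a rank-one perturbation of a determinant,

$$\det\big(1-K+|\hat\psi\rangle\langle\hat\phi|Y\big)=\det(1-K)\,\big(1+\langle\hat\phi|(z-H)^{-1}|\hat\psi\rangle\big).$$

This proves (7). ∎

## Appendix C: Wavepacket estimates

**One traveling particle.** Give the carrier a coordinate $s$, equal to $0$ on $G$, to $-(x-1)$ on the input rails, and to $x-1$ on the output rails. Fix a smooth real function $f$ supported in $(0,1)$ with $\int f^2=1$, and put $f_L(y)=L^{-1/2}f(y/L)$ for integer $L$. With $\Psi$ from Theorem 4.1, define

$$\Phi(t)=f_L(2t-s)\,\Psi,\qquad0\leq t\leq L/2.$$

At $t=0$, this is a packet on the input rails with qubit state $\alpha$. At $t=L/2$, it is a packet on the output rails with qubit state $W\alpha$. Both have norm $1+O(1/L)$.

The envelope commutes with every term of (8) except the hopping on the rails. Since $H\Psi=0$, the residual $(i\partial_t-H)\Phi$ has three parts.

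- On $G$, the time derivative contributes $2if_L'(2t)\Psi$. Its norm is $O(\sqrt g\,L^{-3/2})$.
- On $\partial G$, the hopping contributes a finite difference of $f_L$. Its norm is $O(L^{-3/2})$.
- At a rail site with $s\neq0$, put $y=2t-s$. By (11), the residual is $i\,[2f_L'(y)-f_L(y+1)+f_L(y-1)]\,\Psi(s)$. This is $O(L^{-7/2})$ on $O(L)$ sites, so its total norm is $O(L^{-3})$.

Duhamel's formula now gives

$$\|e^{-iHL/2}\Phi(0)-\Phi(L/2)\|\leq\int_0^{L/2}\|(i\partial_t-H)\Phi\|\,dt=O\big(\sqrt{g/L}\big).$$

Both $\Phi$ and $H\Phi$ are supported on $|s|\leq L$. The estimate is therefore unchanged if the rails are cut to length $L+2$.

**Two traveling particles.** In Corollary 4.3, start particle 1 as above, and start particle 2 on its own input rails, $2L$ sites farther back. The three networks are then crossed during the time intervals $[0,L/2]$, $[L,3L/2]$ and $[2L,5L/2]$.

At every time, at least one of the two packets lies on bare paths at distance at least $L/2$ from all the networks. As a trial state, we use the freely translated envelope for that packet. For the other packet and the cell we use the state $\Phi$ above, with zero amplitude in the idle networks. We extend this prescription linearly over the qubit states. The prescriptions agree whenever both packets are on bare paths.

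The freely translated packet is never adjacent to the support of the other particles, so $H$ acts on it separately, by free hopping. It adds only $O(L^{-3})$ to the residual. The networks have fixed size, so the total residual is $O(L^{-3/2})$. Integrating up to time $5L/2$ gives the error $O(L^{-1/2})$. ∎
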